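\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Equivariant cohomological rigidity via orbit spaces]{Equivariant cohomological rigidity for Hamiltonian circle actions on four-manifolds, via orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm, Kessler, and Tolman proved that every isomorphism between the equivariant cohomology algebras of two compact, connected, four-dimensional Hamiltonian $S^1$-manifolds comes from an equivariant diffeomorphism. We give a short, direct proof. We read the fixed point data off the algebra by localization, match the two three-dimensional orbit spaces using the disc theorem, and lift. The argument needs neither a presentation of the algebra nor a classification of the manifolds, and it treats both orientations at once.
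\end{abstract}

\maketitle

\section{Introduction}

How much of a group action can be recovered from its equivariant cohomology? A class of actions is {\bf equivariantly cohomologically rigid} if the equivariant cohomology algebra distinguishes its members up to equivariant diffeomorphism. The model for results of this kind is Masuda's work on toric manifolds \cite{Ma}. Building on \cite{HK}, Holm, Kessler, and Tolman \cite{HKT} established a strong form of rigidity for Hamiltonian circle actions in dimension four. This paper gives a simpler proof of their theorem.

We first fix terminology. A {\bf Hamiltonian $S^1$-manifold} is a symplectic manifold $(M,\omega)$ with an effective circle action whose generating vector field $\xi$ satisfies $\iota(\xi)\omega=-d\Phi$ for some function $\Phi$, the {\bf moment map}. Cohomology has integer coefficients. The equivariant cohomology $H^*_{S^1}(M)$ is a graded algebra over $H^*_{S^1}(\mathrm{pt})=\Z[t]$, where $t$ is the Euler class of the standard representation. Isomorphisms are isomorphisms of graded $\Z[t]$-algebras. {\it Throughout, $M$ and $\wt M$ are compact, connected, four-dimensional Hamiltonian $S^1$-manifolds.}

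\begin{Theorem}[{\cite[Theorem 1.1]{HKT}}]\label{thm:strong}
For every algebra isomorphism $\Lambda\colon H^*_{S^1}(\wt M)\to H^*_{S^1}(M)$ there is an equivariant diffeomorphism $f\colon M\to\wt M$ with $f^*=\Lambda$.
\end{Theorem}

The original proof passes through the dull graph, which records the fixed components and the isotropy spheres joining them. Its algebraic half is the description in \cite{HK} of the algebra, by generators and relations, and of its isomorphisms. Its geometric half combines Karshon's classification \cite{Ka} with toric local models, which are used to turn chains of isotropy spheres upside down. Orientation-reversing isomorphisms are handled separately, by means of explicit models.

Our proof uses none of these results. We keep the graph, but attach it to an arbitrary orientation of the manifold; see Definition~\ref{def:graph}. The localization formula and one divisibility argument show that $\Lambda$ induces an isomorphism of these signed dull graphs, for suitable orientations. What remains is the following statement. For the symplectic orientations, its first assertion is \cite[Theorem 1.2]{HKT}.

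\begin{Theorem}\label{thm:graph}
Orient $M$ and $\wt M$ arbitrarily. Every isomorphism $F\mapsto\wt F$ of their signed dull graphs is induced by an orientation-preserving equivariant diffeomorphism $f\colon M\to\wt M$. If $M$ has a fixed surface $\Sigma$, then $f|_\Sigma$ can be taken to be any given orientation-preserving diffeomorphism $\phi\colon\Sigma\to\wt\Sigma$.
\end{Theorem}

We prove this in the three-manifold $M/S^1$. There the graph becomes a disjoint union of boundary surfaces, points, arcs, and at most one circle, which is unknotted. An arc lies in a ball, and a ball can be moved to any position. Hence it never matters which end of a chain lies higher under the moment map, or which fixed points are extremal.

\begin{Corollary}
The following conditions on $M$ and $\wt M$ are equivalent: they are equivariantly diffeomorphic; they are equivariantly homeomorphic; their equivariant cohomology algebras are isomorphic; their signed dull graphs are isomorphic for some choice of orientations.
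\end{Corollary}

\begin{proof}
Each of the first two conditions implies the next. The third implies the fourth by Lemma~\ref{lem:iso}, and the fourth implies the first by Theorem~\ref{thm:graph}.
\end{proof}

\begin{Remark}
Studying a circle action on a four-manifold through its labeled orbit space is Fintushel's method \cite{Fi1,Fi2}. It is suggested in \cite[Remark 1.5]{HKT}, but not pursued, as a route to equivariant homeomorphisms. Hart \cite[Theorem 4.9]{Ha} carried out Fintushel's argument smoothly for simply connected manifolds whose graphs have no cycles, using signed graphs as in \cite{JM}. We must also allow a cycle and positive genus, and control the map on the fixed set. The homeomorphism type of $M/S^1$ was determined by Karshon and Tolman \cite{KT}. That local lifts are patched subject to an obstruction in $H^2$ of the orbit space is an idea of Haefliger and Salem \cite{HS}. For GKM graphs, the analogue of Lemma~\ref{lem:iso} is due to Franz and Yamanaka \cite{FY}. We do not assume any of these results.
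\end{Remark}

\begin{Remark}
Theorem~\ref{thm:strong} fails for general smooth actions. The linear action on $S^4\subset\C^2\times\R$ with weights $a$ and $b$ has equivariant cohomology $\Z[t,x]/(x^2-abt^2x)$, which does not distinguish $(2,3)$ from $(1,6)$. The last step in the proof of Lemma~\ref{lem:gcd} is what excludes this behavior in the Hamiltonian case.
\end{Remark}

Section~\ref{sec:graphs} defines signed dull graphs and lists the standard facts that we use. Section~\ref{sec:orbit} gives the orbit space a smooth structure and identifies it. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:lifts}, and Theorem~\ref{thm:strong} in Section~\ref{sec:strong}.

\section{Signed dull graphs}\label{sec:graphs}

We begin with the basic structure of the action; see \cite{At} and \cite[\S2.1 and Appendix A]{Ka}. The moment map is an invariant Morse--Bott function with even indices, and its critical set is the fixed set. Exactly one fixed component is a local minimum and exactly one is a local maximum. These two are called {\bf extremal}; all other fixed components are isolated points.

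Near an isolated fixed point $p$ there are {\bf standard coordinates} $(z,w)\in\C^2$ in which
\[
\lambda\cdot(z,w)=(\lambda^az,\lambda^bw),\qquad \Phi=\Phi(p)\pm\tfrac a2|z|^2\pm\tfrac b2|w|^2 .
\]
Here the {\bf weights} $a$ and $b$ are coprime positive integers, and the two signs are independent. These are equivariant Darboux coordinates, conjugated where necessary to make the weights positive.

Every point with stabilizer $\Z_k$, $k\ge2$, lies on an {\bf isotropy sphere} of order $k$. This is an embedded symplectic two-sphere which the circle rotates with speed $k$, and whose two poles are isolated fixed points. The isotropy spheres through $p$ are given locally by $\{w=0\}$ if $a>1$ and by $\{z=0\}$ if $b>1$.

Now fix an orientation of $M$. Set $\epsilon_p=1$ if the standard coordinates at $p$ are positively oriented, and $\epsilon_p=-1$ otherwise. Since the action is effective, the normal bundle $\nu_F$ of a fixed surface $F$ is a complex line bundle on which $S^1$ acts by scalar multiplication. Orient $F$ so that $TF\oplus\nu_F$ has the orientation of $M$. The degree $n_F$ of $\nu_F$ is then the self-intersection of $F$.

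\begin{Definition}\label{def:graph}
The {\bf signed dull graph} of the oriented manifold $M$ has the fixed components as vertices and the isotropy spheres as edges. An isolated fixed point $p$ is labeled by $\epsilon_p$, a fixed surface $F$ by its genus and $n_F$, and an isotropy sphere by its order. Isomorphisms are required to preserve all labels.
\end{Definition}

The weights at $p$ are the labels of the edges at $p$, completed by $1$'s if there are fewer than two edges. For the symplectic orientation, $\epsilon_p=1$ exactly when $p$ is extremal, so we recover the dull graph of \cite{HK}.

We will use the following classical results.

\begin{enumerate}
\item[(F1)] The inclusion $SO(3)\to\mathrm{Diff}^+(S^2)$ is a homotopy equivalence \cite{Sm}. Hence every diffeomorphism of $S^2$ extends over $D^3$. Also, a diffeomorphism preserving the pair of poles is isotopic, through such diffeomorphisms, to an orthogonal map. (The subgroup of $\mathrm{Diff}^+(S^2)$ fixing both poles is connected, because the space of ordered pairs of distinct points of $S^2$ is simply connected.)

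\item[(F2)] Uniqueness of collars and tubular neighborhoods \cite[Chapters 4 and 8]{Hi}: let $Z$ be the boundary of a compact manifold, or a closed submanifold of its interior. If a diffeomorphism $h$ and an embedding $h_0$ defined near $Z$ agree on $Z$ and induce homotopic isomorphisms of normal bundles, then $h$ is isotopic to a diffeomorphism that equals $h_0$ near $Z$.

\item[(F3)] The disc theorem \cite{Pa}, \cite[\S8.3]{Hi}: two orientation-preserving embeddings of a finite disjoint union of closed three-balls in a connected, oriented three-manifold without boundary differ by a compactly supported ambient isotopy.

\item[(F4)] Every isomorphism between the cohomology rings of two closed, connected, oriented surfaces that preserves the orientation classes is induced by a diffeomorphism \cite[Theorem 6.4]{FM}.

\item[(F5)] The localization formula \cite{AB,BV}: on a closed, oriented $S^1$-manifold $N$, the integral $\int_N\alpha\in\Z[t]$ of an equivariant class equals $\sum_F\int_F\alpha|_F/e_F$. The sum is over the fixed components, and $e_F$ is the equivariant Euler class of the normal bundle.
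\end{enumerate}

\section{Orbit spaces}\label{sec:orbit}

In this section we make $Q=M/S^1$ into a smooth three-manifold, and then use the moment map to identify it. Let $\pi\colon M\to Q$ be the orbit map and $Q_0$ the set of free orbits. Let $\Gamma\subset Q$ be the image of the isolated fixed points and the isotropy spheres. The image of an isotropy sphere minus its poles is an {\bf open edge} of $\Gamma$.

Choose standard coordinates at each isolated fixed point, and an invariant metric on $M$ that is Euclidean in these coordinates near each such point. The exponential map equivariantly identifies a neighborhood of each isotropy sphere, and of each fixed surface, with a neighborhood of the zero section in its normal bundle. Consider the following invariant maps.

\begin{enumerate}
\item[(a)] Near an isolated fixed point, take
\[
(z,w)\mapsto x=\bigl(2z^b\bar w^a,\ |z|^{2b}-|w|^{2a}\bigr)\in\C\times\R=\R^3 .
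\]

\item[(b)] On an isotropy sphere of order $k$, choose a meridian parametrized by $s\in(0,1)$ and an orthonormal normal frame along it. Away from the poles, these identify the normal bundle with $L\times(0,1)$, where $L=S^1\times_{\Z_k}\C$ and $\Z_k$ acts faithfully on $\C$ by rotations. Take
\[
([\lambda,y],s)\mapsto(y^k,s)\in\C\times(0,1).
\]

\item[(c)] Near a fixed surface $F$, send a normal vector $v$ at $q\in F$ to $(q,\rho)\in F\times[0,\infty)$, where $\rho=|v|^2$.
\end{enumerate}

\begin{Lemma}\label{lem:smooth}
These maps induce charts which, together with the usual charts on $Q_0$, make $Q$ a smooth three-manifold whose boundary is the union of the fixed surfaces. The map $\pi$ is smooth. Each component of $\Gamma$ is a point, a smooth arc, or a smooth circle in the interior of $Q$.
\end{Lemma}

\begin{proof}
The map (a) is $(z,w)\mapsto(z^b,w^a)$ followed by the Hopf map. Its fibers are the orbits, because $\lambda\mapsto(\lambda^a,\lambda^b)$ maps $\Z_{ab}$ onto $\Z_b\times\Z_a$. Being proper and surjective, it identifies $\C^2/S^1$ with $\R^3$. The maps (b) and (c) also induce homeomorphisms on orbit spaces. All three are submersions at points with trivial stabilizer; for (a), this holds because $(z,w)\mapsto(z^b,w^a)$ is a local diffeomorphism at such points. So the charts are compatible on $Q_0$.

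The remaining overlaps occur along open edges. Changing the choices in (b) replaces $(y,s)$ by $(c(s)y,\kappa(s))$ or $(c(s)\bar y,\kappa(s))$, with $|c|=1$ and $\kappa$ a diffeomorphism. This is a smooth change of $(y^k,s)$. Near a pole at which the sphere is $\{w=0\}$, so that $k=a$, we may therefore use the meridian $z=s>0$ and the coordinate $y=\bar w$. Then (a) becomes
\[
x=\bigl(2s^by^k,\ s^{2b}-|y^k|^2\bigr),
\]
a smooth function of $(y^k,s)$ whose derivative is invertible where $y=0$. The case $\{z=0\}$ is symmetric.

Finally, $\Gamma$ is the vertical axis in chart (b). In chart (a) it is the origin, a closed half of the vertical axis, or the whole axis.
\end{proof}

Orient $Q_0$ so that the orbit direction, followed by the orientation of $Q_0$, is the orientation of $M$. Since $\Gamma$ has codimension at least two, this orients $Q$. The orientation of each fixed surface is its boundary orientation.

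\begin{Lemma}\label{lem:shape}
If $M$ has zero, one, or two fixed surfaces, then $Q$ is diffeomorphic to $S^3$, $D^3$, or $\Sigma\times[0,1]$, respectively, where $\Sigma$ is a fixed surface. The set $\Gamma$ contains at most one circle. If it contains a circle $\gamma$, then there is a diffeomorphism $Q\to S^3$ taking $\gamma$ to a great circle.
\end{Lemma}

\begin{proof}
The function $\Phi$ descends to a continuous function on $Q$, which is smooth and has no critical points on $Q_0$ and on each open edge. Call a smooth vector field $Y$ {\bf ascending} if it is tangent to the open edges and $d\Phi(Y)>0$ both on $Q_0$ and along the open edges. This is a convex condition.

Ascending fields exist locally. Near a point of $Q_0$ this is clear. Near a point of an open edge, take $\pm\partial/\partial s$ in chart (b); it is the image of a smooth field on $M$, so the inequality on the edge persists nearby. Near a fixed surface, take $\pm\partial/\partial\rho$ in chart (c). In chart (a) we have
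\[
2|z|^{2b}=|x|+x_3,\qquad 2|w|^{2a}=|x|-x_3 .
\]
Thus, wherever they are nonzero, $|z|$ and $|w|$ both have positive derivative along the radial field, while they have derivatives of opposite signs along $\partial/\partial x_3$. So take plus or minus the radial field at an extremal point, and $\pm\partial/\partial x_3$ at a non-extremal point.

A partition of unity gives an ascending field $Y$ on $Q$ that equals these models near the fixed components. It vanishes only at isolated extrema, and $\Phi$ strictly increases along every nonconstant trajectory.

Remove from $Q$ a small open round ball about each isolated extremum, and call the result $W$. The field $Y$ points inward along the lower boundary component $\partial_-W$ and outward along the upper one. No trajectory stays in $W$ for all positive time or for all negative time, since $\Phi$ would be constant on its limit set, which is a nonempty union of trajectories. Hence the flow identifies $W$ with $\partial_-W\times[0,1]$, taking trajectories to vertical segments. Replacing the balls and applying (F1) proves the first claim.

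A circle $\gamma\subset\Gamma$ is invariant under the flow. It therefore contains both extrema, which must be isolated, and so it is unique. It consists of a diameter of each ball and two vertical segments in $W$. Absorb $W$ into one of the balls. Then $(Q,\gamma)$ is obtained by gluing two copies of a ball with a diameter along a diffeomorphism of $S^2$ that preserves the pair of poles. By (F1), we may take this diffeomorphism to be orthogonal.
\end{proof}

\section{Lifts and proof of Theorem \ref{thm:graph}}\label{sec:lifts}

Fix orientations of $M$ and $\wt M$ and an isomorphism of their signed dull graphs. If $M$ has a fixed surface, fix one, $\Sigma$, and an orientation-preserving diffeomorphism $\phi\colon\Sigma\to\wt\Sigma$. Tildes denote corresponding objects for $\wt M$. We construct an equivariant diffeomorphism near the non-free orbits, extend its quotient to all of $Q$, and then lift the extension.

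\begin{Lemma}\label{lem:germ}
There is an orientation-preserving equivariant diffeomorphism $f_0$ between invariant neighborhoods of $\pi^{-1}(\Gamma)$ and $\wt\pi^{-1}(\wt\Gamma)$ that realizes the given isomorphism on isolated fixed points and isotropy spheres, and whose quotient $h_0$ is a diffeomorphism. Moreover, without changing $h_0|_\Gamma$, we can add any number of full twists to the normal derivative of $h_0$ along any open edge.
\end{Lemma}

\begin{proof}
Corresponding isolated fixed points have the same weights and the same sign. Order the weights in the same way, and let $f_0$ be the identity in standard coordinates. This map is an equivariant, orientation-preserving isometry. It matches corresponding isotropy spheres, since the spheres through a point have different orders.

Consider corresponding isotropy spheres, of order $k$. Write their normal bundles away from the poles as $L\times(0,1)$ and $\wt L\times(0,1)$, with corresponding poles at the same end. Orient $L$ and $\wt L$ so that these products have the orientations of $M$ and $\wt M$. For $s$ near $0$ and near $1$, the map $f_0$ is already defined and has the form
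\begin{equation}\label{eq:edge}
(\ell,s)\mapsto\bigl(\tau_s(\ell),\kappa(s)\bigr).
\end{equation}
Here $\kappa'>0$, and $\tau_s\colon L\to\wt L$ is an equivariant bundle isomorphism that is isometric on fibers and preserves the orientation of the total space.

Any two isomorphisms with these properties differ by an automorphism $[\lambda,y]\mapsto[\mu\lambda,\eta y]$ of $L$, with $\mu,\eta\in S^1$. These automorphisms form a torus $T=(S^1\times S^1)/\Z_k$. Since $T$ is connected, we can extend $\tau_s$ smoothly over $(0,1)$. Extend $\kappa$ to a diffeomorphism of $(0,1)$, and define $f_0$ along the sphere by \eqref{eq:edge}.

The result is an equivariant local diffeomorphism that maps the compact set $\pi^{-1}(\Gamma)$ bijectively onto $\wt\pi^{-1}(\wt\Gamma)$. It is therefore a diffeomorphism on a small invariant neighborhood. Its quotient is the identity in the charts (a). In the charts (b), the quotient is linear and orthogonal in the first variable and depends smoothly on $s$. So $h_0$ is a diffeomorphism.

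Finally, $[\mu,\eta]\in T$ multiplies the coordinate $y^k$ by $\eta^k$. The homomorphism $T\to S^1$, $[\mu,\eta]\mapsto\eta^k$, has connected kernel $\{[\mu,1]\}$, so it is onto on fundamental groups. Composing $\tau_s$ with a suitable loop in $T$, equal to the identity near $s=0$ and $s=1$, adds any given number of twists.
\end{proof}

\begin{Lemma}\label{lem:extend}
The map $f_0$ can be chosen, and extended to a neighborhood of the fixed surfaces, so that it realizes the given isomorphism of graphs, restricts to $\phi$ on $\Sigma$, and has the following property: its quotient $h_0$ agrees near $\Gamma\cup\partial Q$ with an orientation-preserving diffeomorphism $h\colon Q\to\wt Q$.
\end{Lemma}

\begin{proof}
We first arrange that $h=h_0$ near $\partial Q\cup\gamma$, where $\gamma$ is the circle in $\Gamma$, or is empty if there is none. By Lemma~\ref{lem:shape}, at most one of $\partial Q$ and $\gamma$ is nonempty. If both are empty, let $h$ be any orientation-preserving diffeomorphism between the two three-spheres.

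Suppose that $\partial Q\neq\emptyset$. By Lemma~\ref{lem:shape} and (F1), $\phi$ extends to a diffeomorphism $h\colon Q\to\wt Q$. It preserves orientation because $\phi$ does. So it restricts to an orientation-preserving diffeomorphism $F\to\wt F$ for each fixed surface $F$. Since $n_F=n_{\wt F}$, this restriction lifts to a unitary isomorphism $\nu_F\to\nu_{\wt F}$, which we take as $f_0$ near $F$. Then $h_0(q,\rho)=(h(q),\rho)$ in the charts (c), and by (F2) we may assume that $h=h_0$ near $\partial Q$.

Suppose that $\gamma\ne\emptyset$. Every diffeomorphism of a great circle is isotopic to the restriction of an element of $SO(4)$. So by Lemma~\ref{lem:shape} and isotopy extension, $h_0|_\gamma$ extends to an orientation-preserving diffeomorphism $h\colon Q\to\wt Q$. The normal derivatives of $h$ and $h_0$ along $\gamma$ differ by a loop in $GL_2^+(\R)\simeq S^1$. Add twists, as in Lemma~\ref{lem:germ}, to make this loop null-homotopic. By (F2) we may assume that $h=h_0$ near $\gamma$.

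The remaining components of $\Gamma$ are points and arcs. Choose disjoint closed balls that are neighborhoods of them, lie in the domain of $h_0$, and miss $\partial Q\cup\gamma$. Both $h$ and $h_0$ embed these balls, preserving orientation, in the connected manifold $\wt Q\smallsetminus(\partial\wt Q\cup\wt\gamma)$. By (F3), we can make $h$ equal to $h_0$ on the balls without changing it near $\partial Q\cup\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take $f_0$ and $h$ as in Lemma~\ref{lem:extend}, and let $U$ be an open neighborhood of $\Gamma\cup\partial Q$ on which $h=h_0$. Note that $h(Q_0)=\wt Q_0$. For $q\in Q_0$, let $P_q$ be the set of equivariant maps from the orbit $\pi^{-1}(q)$ to the orbit $\wt\pi^{-1}(h(q))$. These sets form a smooth principal $S^1$-bundle $P$ over $Q_0$, and $f_0$ is a section of $P$ over $U\cap Q_0$. Use this section to glue $P$ to the trivial bundle over $U$.

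We obtain a circle bundle over $Q$ whose Euler class vanishes on $\partial Q$. For each of the three manifolds in Lemma~\ref{lem:shape}, the restriction $H^2(Q)\to H^2(\partial Q)$ is injective. Hence the bundle has a smooth global section.

Over $Q_0$, this section is an equivariant diffeomorphism $f\colon\pi^{-1}(Q_0)\to\wt\pi^{-1}(\wt Q_0)$ covering $h$. Over $U$, it is a smooth function $c\colon U\to S^1$, and on the overlap
\[
f(m)=c(\pi(m))\cdot f_0(m).
\]
Since $\pi$ is smooth, the right side is an equivariant diffeomorphism from $\pi^{-1}(U)$ onto its image: it is $f_0$ composed with $m\mapsto c(\pi(m))\cdot m$, whose inverse is $m\mapsto c(\pi(m))^{-1}\cdot m$. So $f$ extends to an equivariant diffeomorphism $M\to\wt M$. It covers $h$, and therefore preserves orientation and induces the given isomorphism of graphs. On $\Sigma$ it equals $\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

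It remains to recover the graph from the algebra. Write $A=H^*_{S^1}(M)$, $\wt A=H^*_{S^1}(\wt M)$, and $R=\Q[t,t^{-1}]$. Tensor products are over $\Z[t]$. For a fixed component $F$ we have $H^*_{S^1}(F)=H^*(F)[t]$. The first lemma is the usual equivariant perfection of the moment map \cite{AB,Ki}; we recall why it holds over $\Z$.

\begin{Lemma}\label{lem:perfect}
\ 
\begin{enumerate}
\item[(i)] The $\Z[t]$-module $A$ is free, and $A/tA=H^*(M)$.
\item[(ii)] The restriction $A\to\prod_FH^*(F)[t]$ is injective, and becomes an isomorphism after tensoring with $R$.
\item[(iii)] For each fixed surface $F$, the restriction $A\to H^*(F)[t]$ is surjective, and is bijective in degree one.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $M_-\subset M_+$ be the sublevel sets of $\Phi$ just below and just above a critical value. The Thom isomorphism identifies $H^*_{S^1}(M_+,M_-)$ with $\bigoplus_FH^*(F)[t]$, summed over the components $F$ at that level and shifted by their indices. Restricting to $F$ multiplies its summand by the equivariant Euler class of the negative normal bundle. This class is a nonzero integer times a power of $t$, plus a nilpotent element. Since $H^*(F)$ is torsion-free, multiplication by it is injective, and becomes bijective over $R$. Hence the sequence
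\[
0\to H^*_{S^1}(M_+,M_-)\to H^*_{S^1}(M_+)\to H^*_{S^1}(M_-)\to0
\]
is exact. Induction over the critical values gives (ii) and the freeness of $A$. The Gysin sequence then gives $A/tA=H^*(M)$. All components other than the minimum have index at least two, which gives (iii) for the minimum. For the maximum, use $-\Phi$.
\end{proof}

The edges of the graph are detected by divisibility. For distinct isolated fixed points $p$ and $q$, let $d(p,q)$ be the greatest common divisor of the coefficients of all the polynomials $\alpha|_p-\alpha|_q\in\Z[t]$, for $\alpha\in A$.

\begin{Lemma}\label{lem:gcd}
At most one isotropy sphere joins $p$ to $q$. If there is one, then $d(p,q)$ is its order. Otherwise $d(p,q)=1$.
\end{Lemma}

\begin{proof}
If a sphere $E$ of order $k$ joins $p$ to $q$, then by (F5)
\[
\frac{\alpha|_p-\alpha|_q}{kt}=\pm\int_E\alpha\in\Z[t]
\]
for all $\alpha\in A$. So $k$ divides $d(p,q)$.

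Let $a$ and $b$ be the weights at $p$. We claim that $d(p,q)$ divides $b$, unless a sphere of order $a$ joins $p$ to $q$. If $a=1$, use the equivariant Poincar\'e dual of $p$, which restricts to $\pm bt^2$ at $p$ and to $0$ at $q$. If $a>1$, use the equivariant Poincar\'e dual of the sphere of order $a$ through $p$, which restricts to $\pm bt$ at $p$ and to $0$ at $q$. The same claim holds with $a$ and $b$ exchanged. Hence $d(p,q)=1$ if no sphere joins $p$ to $q$, and $d(p,q)$ is the order of the sphere if exactly one does.

Finally, suppose that spheres $E_a$ and $E_b$, of orders $a$ and $b$, both join $p$ to $q$. Give all spaces their symplectic orientations. At both poles, the oriented normal space of $E_a$ is the tangent space of $E_b$, and the circle rotates these two tangent spaces in opposite directions. So the dual of $E_a$ restricts to $\pm bt$ at $p$ and to $\mp bt$ at $q$. By the first paragraph, $a$ divides $2b$. Likewise $b$ divides $2a$. This is impossible for coprime $a,b\geq2$.
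\end{proof}

\begin{Lemma}\label{lem:iso}
Let $\Lambda\colon\wt A\to A$ be an algebra isomorphism. For suitable orientations of $M$ and $\wt M$, there are an isomorphism $F\mapsto\wt F$ of signed dull graphs and ring isomorphisms $\Lambda_F\colon H^*(\wt F)\to H^*(F)$, preserving the orientation classes of the surfaces, such that
\begin{equation}\label{eq:restrict}
\Lambda(\alpha)|_F=\Lambda_F(\alpha|_{\wt F})\qquad\text{for all }\alpha\in\wt A\text{ and all }F.
\end{equation}
Here $\Lambda_F$ is extended $\Z[t]$-linearly.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:perfect}(i), $\Lambda$ induces an isomorphism $H^4(\wt M)\to H^4(M)$. Choose the orientations so that it preserves the orientation classes. Then
\begin{equation}\label{eq:int}
\int_M\Lambda(\alpha)=\int_{\wt M}\alpha
\end{equation}
for all $\alpha$ of degree at most four. Such classes generate $\wt A$ over $\Z[t]$, so \eqref{eq:int} holds on $\wt A$, and by linearity on $\wt A\otimes R$.

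By Lemma~\ref{lem:perfect}(ii), $A\otimes R=\prod_F\bigl(H^*(F)[t]\otimes R\bigr)$. The degree-zero part of each factor is $\Q$ or $\Q[\delta]/(\delta^2)$, so the identity elements $1_F$ of the factors are exactly the primitive idempotents of degree zero. Thus $\Lambda$ matches the factors. We obtain a bijection $F\mapsto\wt F$, and isomorphisms $\Lambda_F$ of graded $R$-algebras between corresponding factors that satisfy \eqref{eq:restrict}. Comparing ranks, points correspond to points, and surfaces to surfaces of the same genus.

For a point, $\Lambda_F$ is the identity of $R$. For a surface, Lemma~\ref{lem:perfect}(iii) shows that $\Lambda_F$ maps $H^*(\wt F)[t]$ onto $H^*(F)[t]$, and hence $H^1(\wt F)$ onto $H^1(F)$. Let $u_F\in H^2(F)$ be the orientation class. Since $u_{\wt F}$ is nilpotent, $\Lambda_F(u_{\wt F})$ is a multiple of $u_F$.

We have $e_p=\epsilon_p\,ab\,t^2$ at a point with weights $a$ and $b$, and $e_F=t+n_Fu_F$ at a surface. So (F5) gives
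\[
\int_M1_p=\frac{\epsilon_p}{ab\,t^2},\qquad \int_Mu_F=\frac1t,\qquad \int_M1_F=-\frac{n_F}{t^2}.
\]
By \eqref{eq:int}, these imply in turn that $\epsilon_p=\epsilon_{\wt p}$, that $\Lambda_F(u_{\wt F})=u_F$, and that $n_F=n_{\wt F}$. Finally, \eqref{eq:restrict} gives $d(p,q)=d(\wt p,\wt q\,)$. By Lemma~\ref{lem:gcd}, the bijection preserves the edges and their labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Apply Lemma~\ref{lem:iso}. If $M$ has a fixed surface, choose one, $\Sigma$, and use (F4) to find an orientation-preserving diffeomorphism $\phi\colon\Sigma\to\wt\Sigma$ with $\phi^*=\Lambda_\Sigma$. Theorem~\ref{thm:graph} gives an orientation-preserving equivariant diffeomorphism $f\colon M\to\wt M$ with $f(F)=\wt F$ for all $F$ and $f|_\Sigma=\phi$.

By Lemma~\ref{lem:perfect}(ii) and \eqref{eq:restrict}, it is enough to show that $(f|_F)^*=\Lambda_F$ for every fixed component $F$. This is clear for points and for $\Sigma$. Suppose that $F$ is a second fixed surface. The two maps agree in degrees zero and two, since both preserve the orientation classes. In degree one, restriction to $\Sigma$ is injective by Lemma~\ref{lem:perfect}(iii), so $f^*=\Lambda$ on $H^1_{S^1}(\wt M)$. By the same lemma this group surjects onto $H^1(\wt F)$, so $(f|_F)^*=\Lambda_F$ in degree one as well. Therefore $f^*=\Lambda$.
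\end{proof}

\end{document}
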